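\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Nodal sets of nonlocal parabolic equations via potentials]{The nodal set of solutions to nonlocal parabolic equations: a short proof via potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

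\begin{abstract}
We give a short proof of the theorems of Audrito and Terracini on the \emph{tangent maps} and the \emph{nodal set} of solutions to
\[
(\partial_t-\Delta)^s u=q(x,t)u,\qquad s\in(0,1).
\]
Green's formula for the extended problem writes a solution as a smooth function plus a potential of $qu$. Expanding the kernel, we obtain a uniform Taylor formula at the nodal points, one degree beyond the vanishing order. The stratification and the dimension bound then follow from Whitney's classical $C^1$ extension theorem. The proof uses no monotonicity formula, spectral analysis, Liouville theorem or dimension reduction. It needs only that $q$ be Lipschitz in the parabolic metric, and the manifolds it produces are $C^1$ in space and time jointly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the zeros of solutions to
\begin{equation}\label{eq:nonlocal}
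(\partial_t-\Delta)^s u=q(x,t)u\quad\text{in } B_1\times(-1,0),
\end{equation}
where $s\in(0,1)$ and $B_1$ is the unit ball of $\RR^N$. Audrito and Terracini \cite{AT} showed that, near a zero of finite order, a solution is asymptotic to a homogeneous polynomial, and they deduced that the nodal set has codimension at least one and is stratified by manifolds. Our purpose is to derive these results from one integral formula and one elementary estimate.

\subsection{The extended problem}
Put $a:=1-2s$ and $X=(x,y)\in\RR^N\times\RR$. Let $\BB_\rho$ be the ball of radius $\rho$ in $\RR^{N+1}$, let a superscript $+$ denote the part of a set where $y>0$, and write
\[
D_\rho:=B_\rho\times(-\rho,0),\qquad \DD_\rho:=\BB_\rho\times(-\rho,0).
\]
Following \cite{AT}, and on the basis of the extension theory of \cite{CS,NS,ST}, equation \eqref{eq:nonlocal} is understood as the local problem
\begin{equation}\label{eq:ext}
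\begin{cases}
LU:=\partial_tU-y^{-a}\nabla\cdot(y^a\nabla U)=0 &\text{in }\DD_1^+,\\
-\lim_{y\to0^+}y^a\partial_yU=qu &\text{on } D_1,
\end{cases}
\end{equation}
where $\nabla=\nabla_X$ and $u$ is the trace of $U$ on $\{y=0\}$. A normalizing constant has been absorbed in $q$, whose sign will play no role.

\begin{defn}\label{def:sol}
We call $u$ a solution to \eqref{eq:nonlocal}, with extension $U$, if it is the trace of a function $U\in L^2(-1,0;W^{1,2}(\BB_1^+,y^a))$ such that
\begin{equation}\label{eq:weak}
\int_{\DD_1^+}y^a\,(-U\partial_t\varphi+\nabla U\cdot\nabla\varphi)\,dXdt=\int_{D_1}qu\,\varphi(x,0,t)\,dxdt\qquad\text{for all }\varphi\in C_c^\infty(\DD_1).
\end{equation}
\end{defn}

We use the parabolic norm $\|(x,t)\|:=(|x|^2+|t|)^{1/2}$, and we assume throughout that
\begin{equation}\label{eq:q}
|q(p)|\le\Lambda,\qquad |q(p)-q(p')|\le\Lambda\|p-p'\|\qquad\text{for all }p,p'\in D_1.
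\end{equation}
This follows from the hypotheses of \cite{AT}, which include a global $C^1$ bound on $q$ if $s\ge1/2$ and a global $C^2$ bound if $s<1/2$.

\subsection{Main results}
We shall see in Section \ref{sec:green} that $U$ is continuous up to $\{y=0\}$. Let $\Gamma(u):=u^{-1}(0)\subset D_1$. The next definition is \cite[Definition 1.4]{AT}.

\begin{defn}\label{def:order}
For $p_0=(x_0,t_0)\in\Gamma(u)$ and $\delta\in(0,1)$, let $\sigma_\delta(p_0)$ be the supremum of the $\sigma\geq 0$ for which
\[
\sup\big\{|U(x_0+x,y,t_0-t)|:\ (x,y)\in\BB_r^+,\ \delta r^2<t<r^2\big\}=O(r^\sigma)\quad\text{as }r\to0^+.
\]
The vanishing order at $p_0$ is $\sigma_*(p_0):=\inf_\delta\sigma_\delta(p_0)$. We set $\Gamma_m(u):=\{p\in\Gamma(u):\sigma_*(p)=m\}$.
\end{defn}

Degrees and homogeneity are always parabolic, so that $t$ has degree two. The first result contains \cite[Theorem 1.5]{AT}, where $m$ is written as $2\kappa$.

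\begin{thm}\label{thm:tangent} (Tangent maps)
Let $u$ be a solution to \eqref{eq:nonlocal}, with $q$ satisfying \eqref{eq:q}.

(i) At each point of $\Gamma(u)$ the vanishing order is a positive integer or $+\infty$, and $\sigma_*$ is upper semicontinuous on $\Gamma(u)$.

(ii) If $p\in\Gamma_m(u)$ with $m<\infty$, there is exactly one homogeneous polynomial $\vartheta_p$ of degree $m$ such that
\[
u(p+z)=\vartheta_p(z)+o(\|z\|^m)\quad\text{as }z\to0,
\]
and $\vartheta_p\not\equiv0$. The remainder is in fact $O(\|z\|^{m+1})$, uniformly for $p$ in compact subsets of $\Gamma_m(u)$.

(iii) The map $p\mapsto\vartheta_p$ is continuous on $\Gamma_m(u)$.
\end{thm}

The second result is the H\"older bound of \cite[Theorem 6.1]{AT}. It comes as a by-product of the integral formula.

\begin{thm}\label{thm:holder} (H\"older bounds)
Let $u$ be a solution to \eqref{eq:nonlocal}, with $q$ satisfying \eqref{eq:q}, and let $0<2\nu<\min\{1,1-a\}$. There is $C=C(N,s,\nu,\Lambda)$ such that
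\[
\|u\|_{C^{2\nu,\nu}(D_{1/2})}\le\|U\|_{C^{2\nu,\nu}(\DD_{1/2}^+)}\le C\|U\|_{L^\infty(\DD_1^+)}.
\]
\end{thm}

In the introductory version \cite[Theorem 1.6]{AT} of this bound, the right-hand side is printed with $\|u\|_{L^\infty(D_1)}$. The norm of the extension is needed there: see Remark \ref{rem:holder}.

To state the main result, we set
\[
{\rm Reg}(u):=\Gamma_1(u),\qquad {\rm Sing}(u):=\Gamma(u)\setminus{\rm Reg}(u),
\]
and, for $m<\infty$ and $d=0,\dots,N$,
\[
\Gamma_m^d(u):=\big\{p\in\Gamma_m(u):\ \dim\{\xi\in\RR^N:\xi\cdot\nabla_x\vartheta_p\equiv0\}=d\big\}.
\]
A $(d+1)$-dimensional \emph{space-like} manifold is one that, locally and after a rotation of $\RR^N$, is a graph $(x_{d+1},\dots,x_N)=g(x_1,\dots,x_d,t)$. An $N$-dimensional \emph{time-like} manifold is locally a graph $t=g(x)$. We write $\cP^k$ and $\dim_{\cP}$ for the Hausdorff measure and dimension in the metric $\|\cdot\|$, so that $\dim_\cP(\RR^N\times\RR)=N+2$.

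\begin{thm}\label{thm:structure} (Structure of the nodal set)
Let $u$ be a solution to \eqref{eq:nonlocal}, with $q$ satisfying \eqref{eq:q}, whose vanishing order is finite at every point of $\Gamma(u)$.

(i) The set $\Gamma(u)$ has $\sigma$-finite $\cP^{N+1}$ measure. In particular, $\dim_\cP\Gamma(u)\le N+1$.

(ii) We have ${\rm Reg}(u)=\Gamma(u)\cap\{\nabla_xu\ne0\}$. This set is relatively open in $\Gamma(u)$ and is a $C^1$ hypersurface of $\RR^N\times\RR$, with $\dim_\cP{\rm Reg}(u)\le N+1$.

(iii) We have
\[
{\rm Sing}(u)=\bigcup_{m\ge2}\ \bigcup_{d=0}^N\Gamma_m^d(u).
\]
For $d\le N-1$, the set $\Gamma_m^d(u)$ is covered by countably many $(d+1)$-dimensional space-like $C^1$ manifolds. The set $\Gamma_m^N(u)$ is empty for odd $m$, and for even $m$ it is covered by countably many $N$-dimensional time-like $C^1$ manifolds.
\end{thm}

This contains \cite[Theorem 1.7]{AT}. The space-like manifolds obtained there are of class $C^{1,0}$, that is, only continuous in time.

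The proof runs as follows. Locally, $u$ is a smooth function plus the convolution of $qu$ with a kernel of order $2s$. Each use of this identity lengthens the Taylor expansion of $u$ at a point by a fixed amount. At a zero of order $m$ the iteration continues until the remainder is $O(\|z\|^{m+1+\gamma})$ for some $\gamma>0$, with locally uniform constants. The formal derivatives of $u$ of order $m-1$ then have expansions with remainder $O(\|z\|^{2+\gamma})$. Such a remainder is $o(|z|)$ in the \emph{Euclidean} norm, so the ordinary $C^1$ Whitney theorem and the implicit function theorem give the manifolds. The dimension bound is a consequence of the covering by manifolds.

\subsection{Known and related results}
The only earlier proof of Theorems \ref{thm:tangent} and \ref{thm:structure} that we know is the one in \cite{AT}. It builds on the regularity theory and the frequency formula of Banerjee and Garofalo \cite{BG}. It combines monotonicity formulas of Almgren--Poon, Weiss and Monneau type with the spectral theory of an Ornstein--Uhlenbeck operator, Liouville theorems, Federer's reduction principle, and the parabolic Whitney theorem of \cite{DGPT}. Several of these tools are of independent interest, and we neither use nor reprove them. The elliptic counterpart is due to Sire, Terracini and Tortone \cite{STT}.

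The ideas we use are classical for local equations. Expanding a solution at a zero by subtracting Taylor polynomials from the fundamental solution goes back to Bers \cite{Bers}. Uniform pointwise expansions and their link with Whitney's theorem were developed by Calder\'on and Zygmund \cite{CZ}. Applications to nodal sets are due to Caffarelli and Friedman \cite{CF} and to Han \cite{Han94,Han00}, whose comparison of leading polynomials at nearby zeros is the model for Corollary \ref{cor:compare}. For local parabolic equations see \cite{AV,Chen,Han98,Lian}, and \cite{HKM} for recent quantitative results. We take from \cite{GP,DGPT,AT} the scheme of applying the implicit function theorem to a Whitney extension.

For nonlocal equations, pointwise Schauder estimates were proved by Li and Wu \cite{LW} for $(-\Delta)^s$, and by Guo, Shen and Xie \cite{GSX} for nonnegative entire solutions of $(\partial_t-\Delta)^su=f$. The latter paper also works with a potential, and on $\{y=0\}$ our Lemma \ref{lem:bers} is a simple form of its estimates. The heat kernel of $L$ is classical; see \cite{Gar}, and \cite{ABDG} for its use in unique continuation.

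Our contribution is to apply the method of Bers to sign-changing local solutions of \eqref{eq:ext}, and to observe that one extra degree in the expansion makes a parabolic extension theorem unnecessary. Apart from textbook facts, we quote only the basic properties of the heat kernel of $L$ and Whitney's theorem.

\subsection{Structure of the paper}
Section \ref{sec:kernel} collects the properties of the fundamental solution. In Section \ref{sec:green} we prove the representation formula and Theorem \ref{thm:holder}. Section \ref{sec:taylor} contains the Taylor expansion and the proof of Theorem \ref{thm:tangent}. Theorem \ref{thm:structure} is proved in Section \ref{sec:nodal}. Section \ref{sec:app}, which is not needed for these proofs, recovers the description in \cite{AT} of the vanishing order as a frequency, and of the tangent maps by Hermite and Laguerre polynomials.

\section{Notations and preliminaries: the fundamental solution}\label{sec:kernel}

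The letters $p,z,w$ denote points of $\RR^N\times\RR$, and $Z=(x,y,t)$ denotes a point of the extended space. We identify $(x,t)$ with $(x,0,t)$ and set
\[
\|Z\|:=(|x|^2+y^2+|t|)^{1/2},\qquad r\circ Z:=(rx,ry,r^2t),\qquad n:=N+2.
\]
This norm satisfies the triangle inequality. The Euclidean norm is denoted by $|\cdot|$. In the length $|\beta|$ of a multi-index, the time component is counted twice. For $\lambda>0$, scaling gives
\begin{equation}\label{eq:int}
\int_{\|w\|<r}\|w\|^{\lambda-n}\,dw=Cr^\lambda,\qquad \int_{\|w\|>r}\|w\|^{-\lambda-n}\,dw=Cr^{-\lambda}.
\end{equation}
We fix a number $\gamma$ with $0<\gamma<\min\{1,2s\}$.

The Neumann heat kernel of $L$ is the product of the Gaussian in $x$ and the Bessel heat kernel in $y$:
\[
\G(x,y,\eta,t):=\frac{2\,e^{-(|x|^2+y^2+\eta^2)/4t}}{(4\pi t)^{N/2}(4t)^{1-s}}\,\Phi\Big(\frac{y\eta}{4t}\Big),\qquad \Phi(\omega):=\sum_{k\ge0}\frac{\omega^{2k}}{k!\,\Gamma(k+1-s)},
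\]
for $t>0$, and $\G:=0$ for $t\le0$. It is even in $y$ and in $\eta$. We use the following classical facts (see \cite[Section 2]{Gar}).

\smallskip
(G1) For $t>0$, the function $\G$ solves $L\G=0$ in the variables $(x,\eta,t)$. For $y>0$, the measures $\G(x-\xi,y,\eta,t)\,\eta^a d\xi d\eta$ on $\{\eta>0\}$ are probability measures, which converge weakly to the Dirac mass at $(x,y)$ as $t\to0^+$.

\smallskip
We also need the smoothness of the kernel away from its pole.

\smallskip
(G2) The function $\G$ is $C^\infty$ outside the set $\{x=0,\ |y|=|\eta|,\ t=0\}$.

\smallskip
\noindent Indeed, $\Gamma(k+1-s)\ge c\,k!/(k+1)$ gives $|\Phi(\omega)|\le C_\varepsilon e^{2(1+\varepsilon)|\omega|}$ on $\mathbb C$ for every $\varepsilon>0$. By Cauchy's estimates, the derivatives of $\Phi$ obey bounds of the same form. Hence, on bounded subsets of $\{t>0\}$, each derivative of $\G$ is at most
\[
C_\varepsilon t^{-M}\exp\Big(-\frac{|x|^2+(|y|-|\eta|)^2-2\varepsilon|y\eta|}{4t}\Big)
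\]
for some $M$. As $\varepsilon$ is arbitrary, all derivatives tend to zero as $t\to0^+$, locally uniformly outside $\{x=0,\ |y|=|\eta|\}$. This proves (G2).

\smallskip
Placing the pole on $\{\eta=0\}$, we obtain a kernel and its potential:
\[
K(Z):=\G(x,y,0,t)=c_{N,s}\,t^{s-n/2}e^{-|X|^2/4t}\,\mathbf 1_{\{t>0\}},\qquad \K g(Z):=\int_{\RR^N\times\RR}K(Z-w)g(w)\,dw.
\]
The function $K$ is even in $y$, smooth away from the origin, and homogeneous of degree $2s-n$. Since $\gamma<2s$, for $W$ in a bounded set we have
\begin{equation}\label{eq:K1}
|\partial^\beta K(W)|\le C\|W\|^{\gamma-n-|\beta|}
\end{equation}
and, for every integer $\ell\ge0$,
\begin{equation}\label{eq:K2}
\Big|K(W+Z)-\sum_{|\beta|\le\ell}\partial^\beta K(W)\frac{Z^\beta}{\beta!}\Big|\le C\|Z\|^{\ell+1}\|W\|^{\gamma-n-\ell-1}\quad\text{if }\|Z\|\le\tfrac12\|W\|.
\end{equation}
To check these bounds, prove them with $2s$ in place of $\gamma$. By homogeneity one may then take $\|W\|=1$, where \eqref{eq:K1} is trivial and \eqref{eq:K2} is Taylor's formula.

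\begin{lem}\label{lem:holder}
If $g$ is bounded and vanishes outside $D_1$, then $\|\K g\|_{C^{\gamma,\gamma/2}(\DD_1)}\le C\|g\|_{L^\infty}$.
\end{lem}

\emph{Proof.} Let $z,z'$ be the projections of $Z,Z'\in\DD_1$ on $\{y=0\}$, and let $r=\|Z-Z'\|$. Note that $\|Z-w\|\ge\|z-w\|$. Thus \eqref{eq:K1} bounds $\K g$. Using also \eqref{eq:K2} with $\ell=0$, we bound $\int_{D_1}|K(Z-w)-K(Z'-w)|\,dw$ by
\[
C\int_{\|z-w\|\le2r}\big(\|z-w\|^{\gamma-n}+\|z'-w\|^{\gamma-n}\big)dw+Cr\int_{\|z-w\|>2r}\|z-w\|^{\gamma-n-1}dw\le Cr^\gamma.\qquad\Box
\]

\section{Representation formula and H\"older bounds}\label{sec:green}

Given $\rho\in(0,1)$, choose $\zeta\in C_c^\infty(\BB_1\times(-1,1))$, even in $y$, with $0\le\zeta\le1$ and $\zeta=1$ in a neighbourhood of $\overline{\DD_\rho}$. Define
\[
f:=\zeta qu\quad\text{in }D_1,\qquad f:=0\quad\text{elsewhere in }\RR^N\times\RR.
\]
We extend $U$ evenly in $y$.

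\begin{prop}\label{prop:green}
The function $f$ is bounded, $U$ is continuous in $\DD_1$, and
\begin{equation}\label{eq:green}
U=\K f+V\quad\text{in }\DD_\rho,
\end{equation}
where $V\in C^\infty(\overline{\DD_\rho})$ is even in $y$ and satisfies $\|V\|_{C^k(\overline{\DD_\rho})}\le C(N,s,\zeta,k)\int_{\DD_1^+}y^a|U|$ for all $k$.
\end{prop}

\emph{Proof.} \emph{Step 1: The formula for $y>0$.} We write $(\xi,\eta,\tau)$ for the variables of integration and set $L^*:=-\partial_\tau-\Delta-\frac a\eta\partial_\eta$. If the test function $\varphi$ is even in $\eta$, then $\partial_\eta\varphi/\eta$ is bounded. We may therefore integrate by parts in \eqref{eq:weak} with no boundary term, and get
\begin{equation}\label{eq:vweak}
\int_{\DD_1^+}\eta^a\,U\,L^*\varphi=\int_{D_1}qu\,\varphi.
\end{equation}
For $Z=(x,y,t)\in\overline{\DD_\rho}$ put
\[
G_Z(\xi,\eta,\tau):=\G(x-\xi,y,\eta,t-\tau),\qquad R_Z:=G_Z\,L^*\zeta-2\nabla\zeta\cdot\nabla G_Z,\qquad V(Z):=-\int_{\DD_1^+}\eta^a\,U R_Z.
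\]
The derivatives of $\zeta$ vanish near $\overline{\DD_\rho}$. By (G2), the function $R_Z$ and all its derivatives in $Z$ are bounded. Hence $V$ has the stated properties.

Now fix $Z\in\DD_\rho^+$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\theta_\varepsilon(\tau):=\theta((t-\tau)/\varepsilon)$. The function $\varphi=\theta_\varepsilon\zeta G_Z$ is admissible in \eqref{eq:vweak}, and $L^*G_Z=0$ for $\tau<t$. So
\[
\int_{\DD_1^+}\eta^a\,U\zeta\,|\theta_\varepsilon'|\,G_Z+\int_{\DD_1^+}\eta^a\,U\theta_\varepsilon R_Z=\int_{D_1}\theta_\varepsilon K(Z-w)f(w)\,dw.
\]
Let $\varepsilon\to0^+$. Near $Z$ the function $U$ is smooth, since $L$ is uniformly parabolic there with smooth coefficients. Away from $Z$, the factor $|\theta_\varepsilon'|G_Z$ tends to zero uniformly in $\DD_1^+$ by (G2). As $\int|\theta_\varepsilon'|\,d\tau=1$, the first integral tends to $U(Z)$ by (G1). The other two tend to $-V(Z)$ and $\K f(Z)$ by dominated convergence; here $K(Z-\cdot)$ is bounded because $y>0$, and $f\in L^2$ by the trace theorem. This proves \eqref{eq:green} in $\DD_\rho^+$.

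\smallskip
\emph{Step 2: Passage to the trace.} As $y\to0^+$, the function $U(\cdot,y,\cdot)$ tends to $u$ in $L^2_{\rm loc}$. The kernel $K(\cdot,y,\cdot)$ increases to $k:=K(\cdot,0,\cdot)$, and so converges to it in $L^1_{\rm loc}$. Therefore
\[
u=k*f+V\quad\text{a.e. in }D_\rho.
\]
By \eqref{eq:K1}, we have $k\in L^\lambda_{\rm loc}$ for some $\lambda>1$. Suppose that $u\in L^r(D_\rho)$ for every $\rho<1$, which is true for $r=2$. Then $f\in L^r$ for every choice of $\zeta$. Young's inequality gives $u\in L^{\tilde r}(D_\rho)$ for every $\rho<1$, where $1/\tilde r=\max\{0,\,1/r-(1-1/\lambda)\}$. After finitely many steps, $u$ is bounded in each $D_\rho$. Thus $f$ is bounded, and Lemma \ref{lem:holder} shows that the right-hand side of \eqref{eq:green} is continuous. Since it is also even in $y$, the proof is complete. $\Box$

\bigskip

\emph{Proof of Theorem \ref{thm:holder}.} Take $\rho=1/2$ and $\gamma=2\nu$, recalling that $1-a=2s$. We have $\|f\|_{L^\infty}\le\Lambda\|U\|_{L^\infty(\DD_1^+)}$, and we apply Lemma \ref{lem:holder} to \eqref{eq:green}. $\Box$

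\begin{rem}\label{rem:holder}
For every $\lambda>0$, the function $U=\Gamma(1-s)\,\Phi(\lambda y/2)\cos(\lambda x_1)$ solves \eqref{eq:ext} with $q=0$. Its trace $\cos(\lambda x_1)$ is bounded by one, while its H\"older norm tends to infinity with $\lambda$. Hence $\|U\|_{L^\infty}$ cannot be replaced by $\|u\|_{L^\infty(D_1)}$ in Theorem \ref{thm:holder}.
\end{rem}

\section{Taylor expansions, vanishing order and tangent maps}\label{sec:taylor}

From now on we take $\gamma$ irrational.

\subsection{Expansion of a potential}
The following estimate is the only one needed in the rest of the proof.

\begin{lem}\label{lem:bers}
Let $\sigma\ge0$ with $\sigma+\gamma\notin\NN$. Suppose that $g$ vanishes for $\|w\|>3$ and that $|g(w)|\le A\|w\|^\sigma$. Then there is a polynomial $P$ of degree less than $\sigma+\gamma$, even in $y$ and with coefficients bounded by $CA$, such that
\[
|\K g(Z)-P(Z)|\le CA\|Z\|^{\sigma+\gamma}\quad\text{for }\|Z\|\le1.
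\]
The constant $C$ depends only on $N,s,\sigma,\gamma$.
\end{lem}

\emph{Proof.} Let $\ell$ be the integer with $\ell<\sigma+\gamma<\ell+1$, and set
\[
P(Z):=\sum_{|\beta|\le\ell}\frac{Z^\beta}{\beta!}\int\partial^\beta K(-w)\,g(w)\,dw.
\]
By \eqref{eq:K1} and \eqref{eq:int}, these integrals converge and are bounded by $CA$. Since $K$ is even in $y$, so is $P$. Let $r=\|Z\|$, and let $z$ be the projection of $Z$ on $\{y=0\}$. In the integral that represents $\K g(Z)-P(Z)$, we apply \eqref{eq:K1} to each term where $\|w\|\le2r$, and \eqref{eq:K2} where $\|w\|>2r$. We find that $|\K g(Z)-P(Z)|$ is at most $CA$ times
\[
r^\sigma\!\int_{\|w\|\le2r}\|z-w\|^{\gamma-n}dw+\sum_{j=0}^\ell r^{j}\!\int_{\|w\|\le2r}\|w\|^{\sigma+\gamma-j-n}dw+r^{\ell+1}\!\int_{\|w\|>2r}\|w\|^{\sigma+\gamma-\ell-1-n}dw.
\]
By \eqref{eq:int}, each term is at most $Cr^{\sigma+\gamma}$. $\Box$

\subsection{Expansion of the solution}
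For an integer $m\ge0$, define
\[
\cN_m:=\{p\in D_1:\ u(p+z)=O(\|z\|^m)\text{ as }z\to0\}.
\]
These sets decrease with $m$, and $\cN_0=D_1$. No uniformity in $p$ is required in this definition. It is supplied by the next proposition.

\begin{prop}\label{prop:taylor}
For each $p\in\cN_m$ there is a unique polynomial $P_p$, whose terms all have degree $m$ or $m+1$, with the following property. If $E\subset\cN_m$ has compact closure in $D_1$, then there are $C,r_0>0$ such that, for all $p\in E$, the coefficients of $P_p$ are bounded by $C$ and
\begin{equation}\label{eq:taylor}
|u(p+z)-P_p(z)|\le C\|z\|^{m+1+\gamma}\quad\text{for }\|z\|\le r_0.
\end{equation}
\end{prop}

\emph{Proof.} Uniqueness is clear from \eqref{eq:taylor}. Given $E$, choose $\rho<1$ and $r_0\le1$ so that $p+Z\in\DD_\rho$ whenever $p\in E$ and $\|Z\|\le r_0$. We use \eqref{eq:green} with this $\rho$. All constants below are independent of $p\in E$. For $\sigma\ge0$, consider the following statement.

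\smallskip
$(A_\sigma)$ There are polynomials $T_p$, $p\in E$, of degree less than $\sigma$ and with uniformly bounded coefficients, such that $|u(p+z)-T_p(z)|\le C\|z\|^\sigma$ for $\|z\|\le r_0$.

\smallskip
\noindent The statement $(A_0)$ holds with $T_p=0$. By truncating $T_p$, we see that $(A_\sigma)$ implies $(A_{\sigma'})$ for $\sigma'<\sigma$. Moreover, $T_p$ has no terms of degree less than $m$. Indeed, if its lowest nonzero homogeneous part had degree $j<m$, that part would equal $\lim_{r\to0}r^{-j}u(p+r\circ z)$, which is zero because $p\in\cN_m$. In particular, $|T_p(z)|\le C\|z\|^m$ for $\|z\|\le r_0$.

We claim that
\begin{equation}\label{eq:gain}
(A_\sigma)\Longrightarrow(A_{\sigma+\gamma})\qquad\text{if }\sigma\le m+1\text{ and }\sigma+\gamma\notin\NN.
\end{equation}
To see this, split
\[
f(p+w)=q(p)\,\zeta(p+w)\,T_p(w)+g_p(w).
\]
Both terms vanish for $\|w\|>3$. The first is smooth in $w$, with derivatives bounded uniformly in $p$. Its potential, restricted to $\{y=0\}$, is its convolution with $k\in L^1_{\rm loc}$, and so is smooth with locally uniform bounds. For $\|w\|\le r_0$, the second term is
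\[
g_p(w)=\big(q(p+w)-q(p)\big)T_p(w)+q(p+w)\big(u(p+w)-T_p(w)\big).
\]
By \eqref{eq:q} and $(A_\sigma)$, this is at most $C\|w\|^{m+1}+C\|w\|^\sigma\le C\|w\|^\sigma$ in absolute value. Since $g_p$ is uniformly bounded, the estimate $|g_p(w)|\le C\|w\|^\sigma$ holds for all $w$.

Thus, by \eqref{eq:green}, the function $z\mapsto u(p+z)$ is the sum of $\K g_p(z)$ and a function whose derivatives are bounded uniformly in $p$. Applying Lemma \ref{lem:bers} to the former and Taylor's formula to the latter, we obtain \eqref{eq:gain}.

We now apply \eqref{eq:gain} with $\sigma=0,\gamma,2\gamma,\dots$ until the exponent exceeds $m+1$. This gives $(A_{m+1})$. One more application gives $(A_{m+1+\gamma})$, which is the assertion. $\Box$

\bigskip

For $p\in\cN_m$, we denote by $\vartheta_p^m$ the part of $P_p$ of degree $m$. By \eqref{eq:taylor},
\begin{equation}\label{eq:next}
u(p+z)=\vartheta_p^m(z)+O(\|z\|^{m+1}),\qquad\text{so}\qquad \cN_{m+1}=\{p\in\cN_m:\vartheta^m_p\equiv0\}.
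\end{equation}
The case $m=0$ shows that $\nabla_xu$ exists everywhere and that $\cN_1=\Gamma(u)$. For $p\in\cN_1$ we have $\vartheta_p^1(x,t)=\nabla_xu(p)\cdot x$.

\begin{cor}\label{cor:compare}
The set $\cN_m$ is relatively closed in $D_1$. If $E\subset\cN_m$ is compact, $p,p'\in E$ and $\|p'-p\|\le r_0/2$, then
\begin{equation}\label{eq:compare}
|\partial^\beta P_p(p'-p)-\partial^\beta P_{p'}(0)|\le C\|p'-p\|^{m+1+\gamma-|\beta|}\quad\text{for }|\beta|\le m+1.
\end{equation}
In particular, $p\mapsto P_p$ is continuous on $\cN_m$.
\end{cor}

\emph{Proof.} Suppose that $p_j\in\cN_m$ and $p_j\to p\in D_1$. Proposition \ref{prop:taylor} with $E=\{p_j\}_j$ gives $|u(p_j+z)|\le C\|z\|^m$ for $\|z\|\le r_0$. Letting $j\to\infty$, we get $p\in\cN_m$.

Next, let $r=\|p'-p\|>0$. Expanding $u(p'+z)$ at both $p$ and $p'$, we see that the polynomial
\[
S(z):=P_p(p'-p+z)-P_{p'}(z)
\]
is bounded by $Cr^{m+1+\gamma}$ on $\{\|z\|\le r\}$. All norms on the polynomials of degree at most $m+1$ are equivalent. Applying this to $S(r\circ z)$ gives $r^{|\beta|}|\partial^\beta S(0)|\le Cr^{m+1+\gamma}$, which is \eqref{eq:compare}. Continuity follows by fixing $p$ and letting $p'\to p$. $\Box$

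\subsection{The blow-up of the extension}
Definition \ref{def:order} involves $U$, and only times before $t_0$. We now show that it gives the same order as the sets $\cN_m$. Let $H:=\partial_t-\Delta_x$. For a polynomial $\vartheta(x,t)$, define
\[
\mathcal E\vartheta(x,y,t):=\sum_{i\ge0}\frac{\Gamma(1-s)}{4^i\,i!\,\Gamma(i+1-s)}\;y^{2i}H^i\vartheta(x,t).
\]
The sum is finite, and $\mathcal E$ preserves homogeneity. For a polynomial $\Theta=\sum_i y^{2i}\Theta_i(x,t)$, the equation $L\Theta=0$ reads $4i(i-s)\Theta_i=H\Theta_{i-1}$ for all $i\ge1$. Hence $\mathcal E\vartheta$ is the only polynomial solution of $L\Theta=0$ that is even in $y$ and has trace $\vartheta$.

\begin{lem}\label{lem:ext}
For $p\in\cN_m$ we have, uniformly on compact subsets of $\cN_m$,
\begin{equation}\label{eq:Uexp}
U(p+Z)=\mathcal E\vartheta^m_p(Z)+O(\|Z\|^{m+\gamma})\quad\text{as }Z\to0.
\end{equation}
\end{lem}

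\emph{Proof.} Choose $\rho$ as in the proof of Proposition \ref{prop:taylor}. By that proposition, $|f(p+w)|\le C\|w\|^m$ for all $w$. Formula \eqref{eq:green} and Lemma \ref{lem:bers} then give
\[
U(p+Z)=P(Z)+O(\|Z\|^{m+\gamma}),
\]
where $P$ is even in $y$, has degree at most $m$, and has trace $\vartheta_p^m$ by \eqref{eq:next}. If $P=0$ we are done. Otherwise, let $\Theta$ be the lowest nonzero homogeneous part of $P$, and let $j$ be its degree. Then $\Theta$ is the locally uniform limit of the solutions $r^{-j}U(p+r\circ Z)$ as $r\to0^+$, so $L\Theta=0$ in $\{y>0\}$. Consequently $\Theta$ is the image under $\mathcal E$ of its trace, which is therefore nonzero. Since the trace of $P$ is homogeneous of degree $m$, we conclude that $j=m$ and $P=\Theta=\mathcal E\vartheta_p^m$. $\Box$

\bigskip

\emph{Proof of Theorem \ref{thm:tangent}.} Let $p\in\Gamma(u)=\cN_1$. If $p$ belongs to every $\cN_m$, then $\sigma_*(p)=+\infty$ by \eqref{eq:Uexp}. Otherwise $p\in\cN_m\setminus\cN_{m+1}$ for some $m\ge1$, and $\vartheta^m_p\not\equiv0$ by \eqref{eq:next}. In this case, by \eqref{eq:Uexp}, the supremum in Definition \ref{def:order} divided by $r^m$ tends to
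\[
\sup_{\BB_1^+\times(-1,-\delta)}|\mathcal E\vartheta_p^m|.
\]
This number is positive, since a nonzero polynomial cannot vanish on an open set. So $\sigma_\delta(p)=m$ for every $\delta$. We have shown that
\begin{equation}\label{eq:sets}
\{p\in\Gamma(u):\sigma_*(p)\ge m\}=\cN_m,\qquad \Gamma_m(u)=\cN_m\setminus\cN_{m+1}\qquad(m\ge1),
\end{equation}
and that $\sigma_*$ takes no finite values other than positive integers. As the sets $\cN_m$ are relatively closed, (i) follows. Part (ii) holds with $\vartheta_p:=\vartheta_p^m$, by \eqref{eq:taylor}. The polynomial is unique because a homogeneous polynomial of degree $m$ that is $o(\|z\|^m)$ vanishes. Part (iii) is contained in Corollary \ref{cor:compare}. $\Box$

\section{Nodal properties of solutions}\label{sec:nodal}

\subsection{Local defining functions}
We use the following case of Whitney's extension theorem \cite{Whitney}; see also \cite[Section 6.5]{EG}.

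\begin{thm*} (Whitney)
Let $E\subset\RR^{N+1}$ be compact and let $v:E\to\RR^{N+1}$ be continuous. Suppose that $v(p)\cdot(p'-p)=o(|p'-p|)$ as $|p'-p|\to0$, uniformly for $p,p'\in E$. Then there is $F\in C^1(\RR^{N+1})$ whose value is $0$ and whose gradient is $v$ at every point of $E$.
\end{thm*}

\begin{lem}\label{lem:whitney}
Let $E\subset\cN_m$ be compact and let $\beta$ be a multi-index in $(x,t)$ with $|\beta|<m$. There is $F_\beta\in C^1(\RR^N\times\RR)$ such that
\[
F_\beta(p)=0,\qquad \nabla_{x,t}F_\beta(p)=\nabla_{x,t}\partial^\beta P_p(0)\qquad\text{for all }p\in E.
\]
\end{lem}

\emph{Proof.} The field $v(p):=\nabla_{x,t}\partial^\beta P_p(0)$ is continuous by Corollary \ref{cor:compare}. Since $|\beta|<m$, we have $\partial^\beta P_p(0)=0$ for every $p\in E$. For nearby points $p,p'\in E$, Taylor's formula for the polynomial $\partial^\beta P_p$ and \eqref{eq:compare} give
\[
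|v(p)\cdot(p'-p)|\le|\partial^\beta P_p(p'-p)|+C|p'-p|^2\le C\|p'-p\|^{2+\gamma}+C|p'-p|^2.
\]
As $\|z\|^2\le2|z|$ for $|z|\le1$, the right-hand side is $O(|p'-p|^{1+\gamma/2})$. So Whitney's theorem applies. $\Box$

\begin{prop}\label{prop:graph}
Let $p_0\in\Gamma_m^d(u)$. If $d\le N-1$, then near $p_0$ the set $\cN_m$ lies in a single $(d+1)$-dimensional space-like $C^1$ graph. If $d=N$, then $m$ is even, and near $p_0$ the set $\cN_m$ lies in a single time-like $C^1$ graph.
\end{prop}

\emph{Proof.} Let $E$ be the intersection of $\cN_m$ with a small closed ball centred at $p_0$. It is compact by Corollary \ref{cor:compare}. Let $F_\beta$ be the functions given by Lemma \ref{lem:whitney}.

Suppose first that $d\le N-1$. For $|\beta|=m-1$, we have
\[
\nabla_xF_\beta(p_0)=\nabla_x\partial^\beta\vartheta_{p_0},
\]
and the right-hand side is a constant vector. A vector $\xi$ is orthogonal to all these vectors exactly when every coefficient of $\xi\cdot\nabla_x\vartheta_{p_0}$ vanishes. They therefore span a space of dimension $N-d$. Choose $\beta_1,\dots,\beta_{N-d}$ that give a basis, and rotate $\RR^N$ so that the span is that of $e_{d+1},\dots,e_N$. By the implicit function theorem, the set $\{F_{\beta_1}=\dots=F_{\beta_{N-d}}=0\}$ is, near $p_0$, a $C^1$ graph
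\[
(x_{d+1},\dots,x_N)=g(x_1,\dots,x_d,t).
\]
This set contains $E$.

If $d=N$, then $\vartheta_{p_0}$ does not depend on $x$. So $m$ is even and $\vartheta_{p_0}=c\,t^{m/2}$ with $c\ne0$. Take $\partial^\beta=\partial_t^{m/2-1}$, for which $|\beta|=m-2$. Then $\partial_tF_\beta(p_0)=(m/2)!\,c\ne0$. Hence the set $\{F_\beta=0\}$, which contains $E$, is a $C^1$ graph $t=g(x)$ near $p_0$. $\Box$

\subsection{Proof of Theorem \ref{thm:structure}}
\emph{Step 1: Stratification.} By Theorem \ref{thm:tangent} and the finiteness of the vanishing order, $\Gamma(u)$ is the disjoint union of the sets $\Gamma_m^d(u)$, with $m\ge1$ and $0\le d\le N$. Each of them is covered by countably many of the neighbourhoods in Proposition \ref{prop:graph}, and hence by countably many of its graphs. This proves (iii), together with the same covering for $m=1$.

\smallskip
\emph{Step 2: Dimension.} All these graphs are $C^1$ manifolds of dimension at most $N$. For small $r$, a compact piece of one of them is covered by $Cr^{-N}$ Euclidean balls of radius $r$. Each such ball is covered by $Cr^{-1}$ parabolic balls of radius $r$. So the piece has finite $\cP^{N+1}$ measure. This proves (i) and the dimension bound in (ii).

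\smallskip
\emph{Step 3: The regular set.} On $\Gamma(u)$ we have $\vartheta^1_p=\nabla_xu(p)\cdot x$. By \eqref{eq:next} and \eqref{eq:sets},
\[
{\rm Reg}(u)=\Gamma(u)\setminus\cN_2=\Gamma(u)\cap\{\nabla_xu\ne0\},
\]
and this set is relatively open because $\cN_2$ is relatively closed.

Let $p_0\in{\rm Reg}(u)$, and rotate $\RR^N$ so that $\nabla_xu(p_0)$ is a positive multiple of $e_N$. Here $m=1$ and $d=N-1$. By Proposition \ref{prop:graph}, in some neighbourhood of $p_0$ that avoids $\cN_2$, the set $\Gamma(u)=\cN_1$ lies in a $C^1$ graph $x_N=g(x_1,\dots,x_{N-1},t)$. For a fixed small $\varepsilon>0$ we have
\[
u(p_0-\varepsilon e_N)<0<u(p_0+\varepsilon e_N).
\]
By continuity, $u$ changes sign on the segment from $p-\varepsilon e_N$ to $p+\varepsilon e_N$ for every $p$ close to $p_0$. This segment therefore contains a zero of $u$, which must be its only point on the graph. Hence ${\rm Reg}(u)$ coincides with the graph near $p_0$, and (ii) is proved. $\Box$

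\begin{rem}
The finiteness of the vanishing order was used only to write $\Gamma(u)$ as the union of the sets $\Gamma_m(u)$. For an arbitrary solution, the conclusions hold after removing the relatively closed set $\bigcap_m\cN_m$ of zeros of infinite order.
\end{rem}

\section{Appendix}\label{sec:app}

We check that our sets and polynomials agree with those of \cite{AT}. Let $p_0=(x_0,t_0)\in\Gamma_m(u)$ with $m<\infty$, and let $\Theta:=\mathcal E\vartheta_{p_0}$ be the blow-up of $U$ at $p_0$.

\subsection{The strata}
In \cite[Definition 7.15]{AT}, the number $d$ is the dimension of the space of those $\xi$ for which $\xi\cdot\nabla_x\partial^\beta\Theta=0$ for all multi-indices $\beta$ in $(x,t)$ with $|\beta|=m-1$. These derivatives are constants, so they can be computed at $y=0$. The condition is thus $\xi\cdot\nabla_x\vartheta_{p_0}\equiv0$, as in our definition.

\subsection{Hermite and Laguerre polynomials}
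Let $\Psi(X):=\Theta(X,-1)$. Euler's identity and the equation $L\Theta=0$ give
\[
-y^{-a}\nabla\cdot(y^a\nabla\Psi)+\tfrac12X\cdot\nabla\Psi=\tfrac m2\Psi.
\]
Let $H_\alpha$ be the Hermite polynomials for the weight $e^{-|x|^2/4}$, and let $L_j^{(-s)}$ be the Laguerre polynomials of order $-s$. The products $H_\alpha(x)L_j^{(-s)}(y^2/4)$ form a basis of the polynomials in $X$ that are even in $y$. By the differential equations of the two factors, each product is an eigenfunction of the operator above, with eigenvalue $|\alpha|/2+j$. Hence $\Psi$ is a linear combination of the products with $|\alpha|+2j=m$. This is the form of the blow-ups found in \cite[Theorem 5.2]{AT}, where time is reversed.

\subsection{The frequency}
In \cite[Definition 7.1]{AT}, nodal points are sorted by the limit $\kappa$ of an Almgren--Poon quotient. Let $\widetilde U(X,t):=U(x_0+x,y,t_0-t)$, and define $\tilde q$ from $q$ in the same way. Let $W:=\chi\widetilde U$, where $\chi=\chi(X)$ is a smooth cut-off, even in $y$ and equal to $1$ near the origin, with compact support in $\BB_1-(x_0,0)$. For small $t>0$, set
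\[
h(t):=\int_{y>0}W^2K\,y^adX,\qquad e(t):=t\int_{y>0}|\nabla W|^2K\,y^adX-t\int_{y=0}\tilde q\,W^2K\,dx.
\]
The quotient in question is $N_D(r):=\int_0^{r^2}e\,dt\big/\int_0^{r^2}h\,dt$.

\begin{prop}
We have $h(t)=(c+o(1))t^m$ as $t\to0^+$, for some $c>0$, and $N_D(r)\to m/2$ as $r\to0^+$.
\end{prop}

\emph{Proof.} By \eqref{eq:Uexp} and the local boundedness of $U$, we have $|W(Z)|\le C\|Z\|^m$ for small $t$, and $t^{-m/2}W(\sqrt tX,t)\to\Psi(X)$. Dominated convergence gives the first claim, with $c=\int_{y>0}\Psi^2K(X,1)y^adX$. This constant is positive, because $\Theta$ is homogeneous and nonzero.

Testing the equation with $\chi^2\widetilde UK$, after the usual Steklov averaging in time, we obtain for a.e.\ small $t$
\[
th'(t)=2e(t)-2t\int_{y>0}\widetilde U^2\big(|\nabla\chi|^2K+\chi\nabla\chi\cdot\nabla K\big)y^adX.
\]
The last term is $O(t^M)$ for every $M$, since $\nabla\chi$ vanishes near the origin. Integrating in $t$, we get
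\[
2\int_0^{r^2}e\,dt=r^2h(r^2)-\int_0^{r^2}h\,dt+o(r^{2m+2}).
\]
Since $\int_0^{r^2}h\,dt=\big(\frac c{m+1}+o(1)\big)r^{2m+2}$, it follows that $2N_D(r)\to(m+1)-1=m$. $\Box$

\bigskip

Thus $m=2\kappa$. At a zero of infinite order, \eqref{eq:Uexp} gives $h(t)=O(t^M)$ for every $M$. So the vanishing order of \cite[Definition 3.9]{AT}, which is defined by the decay of the averages of $h$, also equals $\sigma_*$ in all cases.

\begin{thebibliography}{99}

\bibitem{AV}
{\sc G. Alessandrini, S. Vessella.} \emph{Local behaviour of solutions to parabolic equations}, Comm. Partial Differential Equations \textbf{13} (1988), 1041--1058.

\bibitem{ABDG}
{\sc V. Arya, A. Banerjee, D. Danielli, N. Garofalo.} \emph{Space-like strong unique continuation for some fractional parabolic equations}, arXiv:2203.07428.

\bibitem{AT}
{\sc A. Audrito, S. Terracini.} \emph{On the nodal set of solutions to a class of nonlocal parabolic equations}, arXiv:1807.10135. Numbered references are to the arXiv text.

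\bibitem{BG}
{\sc A. Banerjee, N. Garofalo.} \emph{Monotonicity of generalized frequencies and the strong unique continuation property for fractional parabolic equations}, Adv. Math. \textbf{336} (2018), 149--241.

\bibitem{Bers}
{\sc L. Bers.} \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 473--496.

\bibitem{CF}
{\sc L. A. Caffarelli, A. Friedman.} \emph{Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations \textbf{60} (1985), 420--433.

\bibitem{CS}
{\sc L. A. Caffarelli, L. Silvestre.} \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CZ}
{\sc A. P. Calder\'on, A. Zygmund.} \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. \textbf{20} (1961), 171--225.

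\bibitem{Chen}
{\sc X.-Y. Chen.} \emph{A strong unique continuation theorem for parabolic equations}, Math. Ann. \textbf{311} (1998), 603--630.

\bibitem{DGPT}
{\sc D. Danielli, N. Garofalo, A. Petrosyan, T. To.} ``Optimal regularity and the free boundary in the parabolic Signorini problem'', Mem. Amer. Math. Soc. \textbf{249}, 2017.

\bibitem{EG}
{\sc L. C. Evans, R. F. Gariepy.} ``Measure Theory and Fine Properties of Functions'', CRC Press, 1992.

\bibitem{Gar}
{\sc N. Garofalo.} \emph{Two classical properties of the Bessel quotient $I_{\nu+1}/I_\nu$ and their implications in pde's}, arXiv:1810.09756.

\bibitem{GP}
{\sc N. Garofalo, A. Petrosyan.} \emph{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. \textbf{177} (2009), 415--461.

\bibitem{GSX}
{\sc Y. Guo, Q. Shen, J. Xie.} \emph{Pointwise regularity of solutions for fully fractional parabolic equations}, arXiv:2603.07511.

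\bibitem{HKM}
{\sc M. Hallgren, R. Koirala, Z. Ma.} \emph{Structure theory of parabolic nodal and singular sets}, arXiv:2511.11570.

\bibitem{Han94}
{\sc Q. Han.} \emph{Singular sets of solutions to elliptic equations}, Indiana Univ. Math. J. \textbf{43} (1994), 983--1002.

\bibitem{Han98}
{\sc Q. Han.} \emph{On the Schauder estimates of solutions to parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{27} (1998), 1--26.

\bibitem{Han00}
{\sc Q. Han.} \emph{Schauder estimates for elliptic operators with applications to nodal sets}, J. Geom. Anal. \textbf{10} (2000), 455--480.

\bibitem{LW}
{\sc C. Li, L. Wu.} \emph{Pointwise regularity for fractional equations}, J. Differential Equations \textbf{302} (2021), 1--36.

\bibitem{Lian}
{\sc Y. Lian.} \emph{Interior pointwise regularity for elliptic and parabolic equations in divergence form and applications to nodal sets}, preprint (2024).

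\bibitem{NS}
{\sc K. Nystr\"om, O. Sande.} \emph{Extension properties and boundary estimates for a fractional heat operator}, Nonlinear Anal. \textbf{140} (2016), 29--37.

\bibitem{STT}
{\sc Y. Sire, S. Terracini, G. Tortone.} \emph{On the nodal set of solutions to degenerate or singular elliptic equations with an application to $s$-harmonic functions}, arXiv:1808.01851.

\bibitem{ST}
{\sc P. R. Stinga, J. L. Torrea.} \emph{Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation}, SIAM J. Math. Anal. \textbf{49} (2017), 3893--3924.

\bibitem{Whitney}
{\sc H. Whitney.} \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}
\end{document}
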